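# The Ground State of Top-condensation Models with Spontaneous CP Symmetry Breaking

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

The standard model describes electroweak symmetry breaking and CP violation through parameters which are put in by hand. Top-condensation models [1,2] attribute the first phenomenon to a strong four-quark interaction. Valenzuela [3,4] proposed that the same interaction, taken to be CP-invariant, also generates the phase of the Cabibbo-Kobayashi-Maskawa (CKM) matrix.

For two composite Higgs doublets he derived conditions for a CP-violating *local* minimum of the effective potential. He analyzed them in a quark mass expansion and checked the positivity of the Hessian numerically in particular cases. Whether such a minimum is the ground state was not determined. He also left open whether flavor-changing neutral currents (FCNCs) can be confined to the top and charm quarks, and he found all Higgs bosons but one to be unacceptably light.

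In this paper we address these three problems. As in [3,4], we work at leading order in $1/N$, where $N$ is the number of colors, and neglect the gauge interactions. By a ground state we mean a global minimum of the effective potential over all constant fields, including those which break electromagnetism. Our results are the following.

1. For arbitrary positive quark masses, any CP-violating CKM matrix and any cutoff, we give real four-quark couplings in closed form whose ground state reproduces these data exactly. The ground state conserves electric charge and is unique up to gauge and CP transformations. Two composite doublets suffice.
2. In this ground state the only FCNC connects top and charm, and the quark mass determinant is real and positive.
3. The solution belongs to a family of three-doublet models for which we find a necessary and sufficient condition for spontaneous CP breaking. The mass determinant is real throughout the family.
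4. The CP-violating phase contains an open subset of the full space of 171 real couplings.
5. Adding two vector-like quarks raises all composite Higgs masses above $1.3\,m_t$, with the same vacuum structure.

Results 1–4 require no approximation beyond those just stated. The masses in result 5 are calculated to logarithmic accuracy. We do not obtain a Higgs boson at 125 GeV.

Section 2 reviews related work and Section 3 defines the model. In Section 4 we derive a criterion for a global minimum. Section 5 applies it to three doublets and contains the explicit solution. General couplings are treated in Section 6 and the Higgs masses in Section 7. We conclude in Section 8.

## 2 Spontaneous CP Symmetry Breaking

### 2.1 Models with Fundamental Scalars

Spontaneous CP breaking by two Higgs doublets goes back to Lee [5]. With three doublets the vacuum phases can be fixed by a triangle construction, as shown by Branco [6]. A realistic CKM matrix cannot be generated in this way without tree-level FCNCs [6,7].

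Two later models are close to ours in their Yukawa sector. Chen, Deshpande, He, Jiang and Tsai [8] identified the CKM phase with a vacuum phase by reading the Yukawa matrices off a parametrization of the CKM matrix. One of their variants has only top-charm FCNCs, and they remove the strong CP phase with an axion. Nebot, Botella and Branco [9] use mass matrices whose rows carry opposite phases in the up and down sectors. We borrow both ideas. It is also known that the additional scalars cannot all be decoupled [10,11], and that a CP-violating minimum of a quartic two-doublet potential is global [12].

### 2.2 Dynamical CP Symmetry Breaking

In the models above the scalar potential is chosen independently of the Yukawa matrices. In a top-condensation model the Yukawa matrices determine all scalar self-interactions, and the potential is not a polynomial. A given flavor structure may then be incompatible with the desired vacuum.

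Vacuum alignment for one generation was studied by Harada and Kitazawa [13]. Composite two-doublet models with derivative interactions were studied by Andrianov and collaborators [14]. We know of no previous proof that a solution generating the CKM phase is the ground state. Our tool is the concavity of $\log\det$, which Bach, Lieb and Solovej [15] used for uniqueness questions in the Hartree-Fock theory of the Hubbard model.

## 3 Auxiliary Fields and the Effective Potential

Three quark generations allow 18 color-singlet scalar bilinears with the quantum numbers of a Higgs doublet. A CP-invariant interaction among them is specified by a real symmetric $18\times18$ matrix $G$, that is, by 171 couplings. We take $G$ positive semidefinite of rank $n$. The interaction is then equivalent to

$$
\mathcal L_{\rm aux}=-\sum_{i,j=1}^n\mu_{ij}H_i^\dagger H_j-\sum_{i=1}^n\Big(g^{(i)}_{kl}\,\bar\psi_{kL}u_{lR}H_i+h^{(i)}_{kl}\,\epsilon^{ab}\bar\psi^a_{kL}d_{lR}H_i^{b*}+h.c.\Big). \tag{1}
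$$

Here $\mu$ is real and positive definite, and the $Y_i=(g^{(i)},h^{(i)})$ are linearly independent pairs of real $3\times3$ matrices. Eliminating the auxiliary doublets $H_i$ gives $G=\sum_{ij}(\mu^{-1})_{ij}Y_iY_j^T$. We take the $H_i$ dimensionless, so that the $Y_i$ have the dimension of a mass.

With a spherical cutoff $\Lambda$ and $\kappa=N/8\pi^2$, the effective potential is [3]

$$
V(H)=\sum_{ij}\mu_{ij}H_i^\dagger H_j-\kappa\operatorname{tr}F(A),\qquad F(s)=\int_0^{\Lambda^2}x\log\Big(1+\frac sx\Big)dx, \tag{2}
$$

where $A=\tilde M^\dagger\tilde M$ and

$$
\tilde M=\sum_i\begin{pmatrix}g^{(i)}H_i^1&-h^{(i)}H_i^{2*}\\ g^{(i)}H_i^2&h^{(i)}H_i^{1*}\end{pmatrix}.
$$

The derivative $F'(s)=\Lambda^2-s\log(1+\Lambda^2/s)$ is positive and continuous for $s\ge0$, and $F$ grows only logarithmically at large $s$.

Writing $H_i\wedge H_j=H_i^1H_j^2-H_i^2H_j^1$, the blocks of $A$ are

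$$
A_{uu}=\sum_{ij}g^{(i)T}g^{(j)}H_i^\dagger H_j,\quad
A_{dd}=\sum_{ij}h^{(i)T}h^{(j)}H_j^\dagger H_i,\quad
A_{du}=\sum_{ij}h^{(i)T}g^{(j)}\,H_i\wedge H_j . \tag{3}
$$

We call a configuration *neutral* if it can be gauged to $H_i=(\phi_i,0)^T$. Electromagnetism is then unbroken, and the quark mass matrices are

$$
M_u=\sum_ig^{(i)}\phi_i,\qquad M_d=\sum_ih^{(i)}\phi_i^* .
$$

CP acts as $H_i\to H_i^*$.

## 4 Minimum of the Effective Potential

### 4.1 An Inequality for the Fermion Determinant

For positive semidefinite hermitian matrices $A$ and $A_0$ we define

$$
D(A,A_0)=\operatorname{tr}F(A_0)+\operatorname{tr}\big[F'(A_0)(A-A_0)\big]-\operatorname{tr}F(A). \tag{4}
$$

Let $B_x=(x+A_0)^{-1/2}(x+A)(x+A_0)^{-1/2}$, which is positive definite for $x>0$. Using $F'(A_0)=\int_0^{\Lambda^2}x\,(x+A_0)^{-1}dx$ we obtain

$$
D(A,A_0)=\int_0^{\Lambda^2}x\,\big[\operatorname{tr}(B_x-1)-\log\det B_x\big]dx .
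$$

Each eigenvalue $t$ of $B_x$ contributes $t-1-\log t$, which is positive unless $t=1$. Therefore

$$
D(A,A_0)\ge0,\qquad\text{with equality only for }A=A_0. \tag{5}
$$

If $A_0$ has eigenvalues $m_r^2>0$, expanding in $\Delta A=A-A_0$ in its eigenbasis gives

$$
D=\frac12\sum_{r,s}I_{rs}|\Delta A_{rs}|^2+O(\Delta A^3),\qquad I_{rs}=\int_0^{\Lambda^2}\frac{x\,dx}{(x+m_r^2)(x+m_s^2)}>0. \tag{6}
$$

### 4.2 A Criterion for the Global Minimum

Consider a neutral configuration $\phi$ for which

$$
A_0=\operatorname{diag}(M_u^\dagger M_u,\;M_d^\dagger M_d)\quad\text{is real.}
$$

This means that the right-handed quarks can be brought to the mass basis by real rotations. The left-handed rotations, and hence the CKM matrix, are not restricted.

Since $F'(A_0)$ is block diagonal, $A_{du}$ does not contribute to $\operatorname{tr}[F'(A_0)A(H)]$. From Eq. (3) we find $\kappa\operatorname{tr}[F'(A_0)A(H)]=\sum_{ij}w_{ij}H_i^\dagger H_j$, with

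$$
w_{ij}=\kappa\operatorname{tr}\Big[g^{(i)}F'(M_u^\dagger M_u)\,g^{(j)T}+h^{(i)}F'(M_d^\dagger M_d)\,h^{(j)T}\Big]. \tag{7}
$$

The matrix $w$ is real and symmetric because $A_0$ is real. It is positive definite because it is the Gram matrix of the $Y_i$ in a positive scalar product.

Setting $Q=\mu-w$ and inserting Eq. (4) into Eq. (2), we obtain the identity

$$
V(H)=\text{const}+\sum_{ij}Q_{ij}H_i^\dagger H_j+\kappa\,D\big(A(H),A_0\big), \tag{8}
$$

valid for all configurations $H$. The last term is minimal at $\phi$, so the gap equations read $Q\phi=0$. If $Q$ is positive semidefinite, both field-dependent terms in Eq. (8) are nonnegative, and both vanish at $\phi$. Together with Eq. (5) this proves the following.

**Criterion.** *If $A_0$ is real, $Q\ge0$ and $Q\phi=0$, then $\phi$ is a ground state. The ground states are exactly the solutions of*

$$
QH=0,\qquad A(H)=A_0 . \tag{9}
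$$

The criterion can be used to construct couplings. For any real $Q\ge0$ with $Q\phi=0$, the matrix $\mu=w+Q$ is real and positive definite, and so defines a CP-invariant theory with ground state $\phi$.

### 4.3 The Case of Two Auxiliary Fields

Let $M_u$ and $M_d$ be any matrices with real $M_u^\dagger M_u$ and $M_d^\dagger M_d$ which give a CP-violating CKM matrix. We choose

$$
Y_1=(\operatorname{Re}M_u,\operatorname{Re}M_d),\qquad Y_2=(\operatorname{Im}M_u,-\operatorname{Im}M_d),\qquad\phi=(1,i),\qquad\mu=w .
$$

The $Y_i$ are independent, since otherwise both mass matrices would be real up to overall phases. By the criterion, $M_u$ and $M_d$ are the mass matrices of a ground state.

These solutions were excluded in [3,4], where a certain coefficient $c$, which vanishes for real right-handed rotations, was required to be nonzero. That requirement is not necessary. For real right-handed rotations, and in the basis where $\mu$ is diagonal, the gap equation for the relative phase $\eta$ reads $w_{12}\sin\eta=0$. The factor $w_{12}$ depends on $\eta$ through the quark masses, and it is this factor which vanishes here.

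For special $M_u$ and $M_d$, Eqs. (9) may have further solutions. We now turn to a family in which they can be solved completely.

## 5 The Case of Three Auxiliary Fields

### 5.1 Four-fermion Interaction Term

We take $n=3$ and Yukawa matrices of rank one,

$$
g^{(i)}=e_i\,x_i^T,\qquad h^{(i)}=e_i'\,y_i^T . \tag{10}
$$

Here $\{e_i\}$ and $\{e'_i\}$ are two real orthonormal bases of the left-handed flavor space. The real vectors $x_i$ are linearly independent, and so are the $y_i$. We assume

$$
e'_i\cdot e_j\neq0\ \text{ for some } i\ne j,\qquad\mu_{12}\mu_{13}\mu_{23}\neq0 . \tag{11}
$$

Apart from this, the positive definite matrix $\mu$ is arbitrary. With $r_i=H_i^\dagger H_i$, Eq. (3) becomes

$$
A_{uu}=\sum_ir_i\,x_ix_i^T,\quad A_{dd}=\sum_ir_i\,y_iy_i^T,\quad A_{du}=\sum_{ij}(e_i'\cdot e_j)\,(H_i\wedge H_j)\,y_ix_j^T . \tag{12}
$$

Thus $A$ is real for every neutral configuration. We define

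$$
W(r)=\kappa\operatorname{tr}F(A_{uu})+\kappa\operatorname{tr}F(A_{dd}),
$$

which is continuously differentiable for $r_i\ge0$. The matrix in Eq. (7) is diagonal, with entries

$$
w_i(r)=\frac{\partial W}{\partial r_i}=\kappa\big[x_i^TF'(A_{uu})\,x_i+y_i^TF'(A_{dd})\,y_i\big]. \tag{13}
$$

### 5.2 The Ground State

We first show that the criterion applies for every $\mu$. Consider the function

$$
f(S)=\operatorname{tr}(\mu S)-W(S_{11},S_{22},S_{33})
$$

on real positive semidefinite $3\times3$ matrices. It is continuous and tends to infinity with $S$, so it has a minimum at some $S^0$. Let $r^0_i=S^0_{ii}$ and $Q=\mu-\operatorname{diag}w_i(r^0)$.

The variation $S^0+t\,nn^T$, with $t\ge0$ and $n$ any real vector, gives $Q\ge0$. The variation $(1+t)S^0$ gives $\operatorname{tr}(QS^0)=0$. Hence $QS^0=0$.

By Eq. (11), $Q\ne0$, so $S^0$ has rank at most two. We can therefore write $S^0=\alpha\alpha^T+\beta\beta^T$ with real vectors $\alpha,\beta$ in the kernel of $Q$. The neutral configuration $\phi=\alpha+i\beta$ satisfies $|\phi_i|^2=r_i^0$ and $Q\phi=0$, and the criterion applies.

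Using the linear independence of the $x_i$ and of the $y_i$ in Eq. (12), the conditions (9) for a ground state become

$$
QH=0,\qquad H_i^\dagger H_i=r_i^0,\qquad(e'_i\cdot e_j)\,H_i\wedge H_j=0\ \text{ for all }i,j. \tag{14}
$$

There are three cases.

**a) $Q$ has rank two or three.** The $H_i$ are fixed real multiples of one doublet, whose length is determined by $r^0$. The ground state is neutral, CP-conserving and unique up to gauge transformations.

In the remaining cases $Q=aa^T$, with $a_ia_j=\mu_{ij}\neq0$ for $i\ne j$. The vectors $a_iH_i\in\mathbb C^2=\mathbb R^4$ then add up to zero. They form a triangle with sides $l_i=|a_i|\sqrt{r_i^0}$.

**b) The triangle is degenerate.** The three vectors are collinear in $\mathbb R^4$, with ratios fixed by the $l_i$. The conclusion is the same as in a).

**c) The triangle is nondegenerate.** Any two of the $H_i$ are linearly independent over the real numbers, and the third is a real combination of them. By Eqs. (11) and (14), $H_i\wedge H_j=0$ for at least one pair $i\neq j$. All three doublets therefore lie on one complex line, and the ground state is neutral.

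In case c) the triangle lies in the complex plane, where its sides fix it up to a rotation and a reflection. The rotation is a gauge transformation and the reflection is CP. The two orientations are gauge inequivalent, because $\operatorname{Im}H_i^\dagger H_j\ne0$ for $i\neq j$.

Conversely, suppose that $\mu=\operatorname{diag}w_i(r)+aa^T$ for some $r$ such that the $|a_i|\sqrt{r_i}$ form a nondegenerate triangle. Placing this triangle in the complex plane defines a configuration $\phi$ which satisfies the criterion. The theory is then in case c).

Finally, in any neutral configuration $M_u=\sum_i\phi_i\,e_ix_i^T$ and $M_d=\sum_i\phi_i^*\,e_i'y_i^T$. The phases cancel in the product of the determinants:

$$
\det M_u\det M_d=\pm\det(x_1,x_2,x_3)\det(y_1,y_2,y_3)\;r_1r_2r_3 . \tag{15}
$$

### 5.3 Prescribed Quark Masses and CKM Matrix

Let six positive quark masses and a CKM matrix with nonzero Jarlskog invariant be given. In terms of real rotations $R_{ij}$, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, the standard parametrization is

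$$
V_{CKM}=R_{23}\,\Gamma\,R_{13}R_{12}\,\Gamma^*,\qquad\Gamma=\operatorname{diag}(1,1,e^{i\delta}),
$$

where $0<|\delta|<\pi$ and $c_{13}\ne0$. Let $\hat m_u=\operatorname{diag}(m_u,m_c,m_t)$, and let $\hat d,\hat s,\hat b$ be the coordinate unit vectors. We choose

$$
\begin{gathered}
e_i^T=i\text{-th row of }R_{13}R_{12},\qquad x_i^T=i\text{-th row of }R_{23}^T\hat m_u,\\
(e_1',e_2',e_3')=(\hat b,\hat s,\hat d),\qquad(y_1,y_2,y_3)=(m_b\hat b,\;m_s\hat s,\;m_d\hat d).
\end{gathered} \tag{16}
$$

Then $e_1'\cdot e_3=c_{13}\ne0$, as required. With an arbitrary $a_0>0$ we set

$$
\mu=\operatorname{diag}(w_1,w_2,w_3)+aa^T,\qquad a=a_0\big(2\sin\tfrac\delta2,\;1,\;-1\big). \tag{17}
$$

The $w_i$ are given by Eq. (13) at $r=(1,1,1)$. In terms of $\Pi_q=\kappa\,m_q^2F'(m_q^2)$ they are

$$
w_1=\Pi_u+\Pi_b,\qquad w_2=c_{23}^2\Pi_c+s_{23}^2\Pi_t+\Pi_s,\qquad w_3=s_{23}^2\Pi_c+c_{23}^2\Pi_t+\Pi_d .
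$$

All these couplings are real. The configuration

$$
\phi=\big(-ie^{-i\delta/2},\;1,\;e^{-i\delta}\big) \tag{18}
$$

has $|\phi_i|=1$ and $\sum_ia_i\phi_i=0$. Its triangle is isosceles with apex angle $|\delta|$. By Section 5.2, $\phi$ and $\phi^*$ are the only ground states up to gauge transformations.

The mass matrices are $M_u=U^u\hat m_u$ and $M_d=U^d\operatorname{diag}(m_d,m_s,m_b)$, with the unitary matrices

$$
U^u=(R_{13}R_{12})^T\operatorname{diag}(\phi_1,\phi_2,\phi_3)\,R_{23}^T,\qquad U^d=\operatorname{diag}(\phi_3^*,\phi_2^*,\phi_1^*).
$$

Since $R_{23}$ commutes with $\operatorname{diag}(\phi_1^*,1,1)$, we find

$$
U^{u\dagger}U^d=\operatorname{diag}(\phi_1^*,1,1)\;V_{CKM}\;\Gamma U^d .
$$

This is $V_{CKM}$ up to rephasings of the quark fields. Moreover, $\det M_u\det M_d=\prod_qm_q>0$. If the QCD angle has the CP-conserving value zero, then $\bar\theta=0$ at this order.

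A two-doublet version is obtained by substituting

$$
H_1=\frac{H_3-H_2}{2\sin(\delta/2)} \tag{19}
$$

in Eq. (1), which corresponds to the limit $a_0\to\infty$. The result has real Yukawa matrices and a real positive definite $2\times2$ matrix $\mu$, so it belongs to the class considered in [3,4]. Its potential is the restriction of $V$ to a subspace which contains all the minima. It therefore has the same ground states.

### 5.4 Flavor Changing Neutral Currents

We parametrize the fluctuations as

$$
H_i=\phi_i\,(1+\xi_i,\;\chi_i)^T . \tag{20}
$$

The neutral fields $\xi_i$ couple diagonally to the down-type quarks. In the up-type mass basis they couple through the matrix $R_{23}\operatorname{diag}(\xi_1,\xi_2,\xi_3)R_{23}^T\,\hat m_u$. The only flavor-changing term is therefore

$$
\mathcal L_{\rm FCNC}=-s_{23}c_{23}\,(\xi_3-\xi_2)\,\big(m_t\,\bar c_Lt_R+m_c\,\bar t_Lc_R\big)+h.c. \tag{21}
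$$

There is no tree-level neutral Higgs contribution to $K$, $D$, $B_d$ or $B_s$ mixing. This answers in the affirmative the consistency question posed in the conclusions of [3].

### 5.5 Summary

*For every model defined by Eqs. (10) and (11), the ground state is neutral and unique up to gauge and CP transformations, and $\det M_u\det M_d$ is real. CP is spontaneously broken if and only if the following three conditions hold:*

- *$\mu_{12}\mu_{13}\mu_{23}>0$, so that $a_ia_j=\mu_{ij}$ for $i\neq j$ defines a real vector $a$ up to a sign;*
- *the equations $w_i(r)=\mu_{ii}-a_i^2$ have a solution with all $r_i>0$;*
- *the numbers $|a_i|\sqrt{r_i}$ satisfy the strict triangle inequalities.*

*The couplings (16) and (17), and their two-doublet version (19), realize any prescribed positive masses and CP-violating CKM matrix in the ground state. They give a positive mass determinant and no FCNC other than Eq. (21).*

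## 6 General Four-fermion Couplings

The matrices $G$ used so far have rank two or three. We now show that the CP-violating ground state does not depend on this restriction.

We complete the $Y_1,Y_2,Y_3$ of Section 5.3 to a basis $Y_1,\dots,Y_{18}$ and put $\phi_i=0$ for $i>3$. We take $\mu=w+Q$, with $w$ from Eq. (7) and

$$
\sum_{ij}Q_{ij}H_i^\dagger H_j=\Big|\sum_{i\le3}a_iH_i\Big|^2+a_0^2\sum_{i>3}H_i^\dagger H_i .
$$

The corresponding matrix $G$ is positive definite. By Eq. (9), the ground states are again $\phi$ and $\phi^*$.

According to Eqs. (6) and (8), the second-order variation of the potential is

$$
V^{(2)}=\sum_{ij}Q_{ij}\,\Delta H_i^\dagger\Delta H_j+\frac\kappa2\sum_{r,s}I_{rs}|\Delta A_{rs}|^2 , \tag{22}
$$

with $\Delta A$ taken to first order. Both terms must vanish in a null direction. This requires $\Delta H_i=0$ for $i>3$ and, in the notation of Eq. (20),

$$
\sum_ia_i\phi_i\xi_i=0,\qquad\sum_ia_i\phi_i\chi_i=0,\qquad\operatorname{Re}\xi_i=0,\qquad\chi_3=\chi_1 .
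$$

The numbers $a_i\phi_i$ obey only one real linear relation, namely that their sum vanishes. Hence the $\operatorname{Im}\xi_i$ are all equal. The second and fourth conditions show that the $\chi_i$ are all equal as well. The only null directions are thus the three gauge directions.

We fix the gauge by $H_2=(\rho,0)^T$ with $\rho>0$. In this gauge the Hessian is positive definite at $\phi$ and at $\phi^*$.

Now let $\mu$ change slightly, in any real symmetric direction. The potential grows uniformly at large fields, so all its global minima remain in small balls around these two points. The potential stays strictly convex in each ball and has a unique minimum there. The electromagnetic $U(1)$ preserves the gauge condition, the ball and the potential. It must therefore leave this minimum fixed, which means that the minimum is neutral.

The minimum depends continuously on $\mu$, and so do the masses and the Jarlskog invariant. Since $\mu$ and $G$ are related by matrix inversion in a fixed basis, we have shown the following.

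*There is a nonempty open set in the 171-dimensional space of real couplings on which the ground state is neutral, CP-violating and unique up to gauge and CP transformations. The set can be chosen so that the masses and the CKM matrix lie within any given tolerance of the prescribed values.*

A generic perturbation does not preserve the reality of the mass determinant or the FCNC pattern (21).

## 7 Masses of the Composite Higgs Bosons

To logarithmic accuracy, the quark loop induces the kinetic term [2,3]

$$
\mathcal L_{\rm kin}=\frac\kappa2\sum_{r,s}I_{rs}\,|\partial_\nu\tilde M_{rs}|^2 , \tag{23}
$$

written in the quark mass basis. The squared Higgs masses are the eigenvalues of the form (22) relative to the form (23). In this Section we use the two-doublet version (19), so the $Q$-term drops out and the fluctuations obey

$$
\sum_ib_i\xi_i=\sum_ib_i\chi_i=0,\qquad b_i=a_i\phi_i/a_0 . \tag{24}
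$$

For loops of standard quarks we replace $I_{rs}$ by $L=\log(\Lambda^2/m_t^2)$.

### 7.1 Six Quarks

Let $\sigma_i=\operatorname{Re}\xi_i$ and $T=R_{23}\operatorname{diag}(\sigma_i)R_{23}^T$, so that $\Delta A_{uu}=2\hat m_uT\hat m_u$. In units of $\kappa L/2$, the up-type quarks contribute $4\sum_{rs}m_r^2m_s^2T_{rs}^2$ to the potential. Their contribution to the kinetic form is at least $\frac12\sum_{rs}(m_r^2+m_s^2)T_{rs}^2$. The ratio of the two forms is at most $8m_c^2$ if $T_{tt}=0$. For the down-type quarks it is at most $4m_b^2$.

The condition $T_{tt}=0$ leaves a neutral subspace of real dimension at least three. For $m_b>\sqrt2\,m_c$, the min-max principle then gives two neutral bosons with mass at most $2m_b$, besides the Goldstone boson. The light states found in [3] are thus present in our solution too.

They arise because two sides of the triangle are stabilized only by light quarks. This suggests coupling these two sides to heavy quarks.

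### 7.2 Two Vector-like Quarks

We add two weak-singlet quarks $B$ and $S$ of charge $-1/3$, with a real Dirac mass $M$ in the range $m_t\ll M\ll\Lambda$. Vector-like quarks are familiar in top condensation from the see-saw models of [16]. Their right-handed components enter the interaction through

$$
y_1=\bar m_b\,\hat b+m_*\hat B,\qquad y_2=\bar m_s\,\hat s+m_*\hat S,\qquad y_3=m_d\,\hat d ,
$$

where $\hat B$ and $\hat S$ are the two new unit vectors.

The matrix $A_{dd}$ is now $5\times5$ and contains a constant real term $M^2(\hat B\hat B^T+\hat S\hat S^T)$. This changes only the constant in Eq. (8) and the values of the $w_i$ in Eq. (13). The $y_i$ remain linearly independent, so the analysis of the ground state in Section 5.2 applies unchanged. With $\mu$ given by Eq. (17) and the new $w_i$, the ground state is again Eq. (18).

The mass matrix of the $(b,B)$ pair is

$$
\begin{pmatrix}\phi_1^*\bar m_b&\phi_1^*m_*\\0&M\end{pmatrix}.
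$$

Its smaller singular value equals $m_b$ if $\bar m_b^2=m_b^2\,[1+m_*^2/(M^2-m_b^2)]$. The left-handed mixing angle obeys $\tan\theta_b=m_*M/(M^2-m_b^2)$. The same formulas hold for the $(s,S)$ pair.

The mixing matrix of the light quarks is therefore $V_{CKM}\operatorname{diag}(1,\cos\theta_s,\cos\theta_b)$. The triangular form keeps the mass determinant positive. No FCNC among $d$, $s$ and $b$ is introduced.

For loops containing a heavy quark, $I_{rs}$ is replaced by $L'=\log(\Lambda^2/M^2)$. To obtain closed formulas we choose

$$
m_*^2=\frac{L}{L'}\,m_t^2\;>\;m_t^2 ,
$$

and neglect the light quark masses, $\theta_{23}$, $\theta_{13}$ and $m_*/M$. In units of $\kappa Lm_t^2/2$, Eqs. (22) and (23) become

$$
\begin{aligned}
\mathcal L_{\rm kin}&=\sum_i\big(|\partial_\nu\xi_i|^2+|\partial_\nu\chi_i|^2\big),\\
V^{(2)}&=4m_*^2(\sigma_1^2+\sigma_2^2)+4m_t^2\sigma_3^2+2m_t^2|\chi_3-\chi_1|^2 .
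\end{aligned} \tag{25}
$$

The solutions of Eq. (24) are spanned by the orthogonal vectors $(1,1,1)$ and $k=(b_2-b_3,\;b_3-b_1,\;b_1-b_2)$. Using $\sum_ib_i=0$ and Eq. (18), we find

$$
\sum_i|k_i|^2=6(2-\cos\delta),\qquad\Big|\sum_ik_i^2\Big|=6\,|2\cos\delta-1|,\qquad|k_3-k_1|=3 .
$$

In the charged sector $(1,1,1)$ is the Goldstone boson, and $k$ describes a boson with

$$
m_{H^\pm}^2=\frac{3m_t^2}{2-\cos\delta}. \tag{26}
$$

In the neutral sector we write $\xi=\xi_0(1,1,1)+\zeta k$. Then

$$
\sum_i\sigma_i^2=3(\operatorname{Re}\xi_0)^2+\frac12|\zeta|^2\sum_i|k_i|^2+\frac12\operatorname{Re}\Big(\zeta^2\sum_ik_i^2\Big).
$$

Replacing $m_*$ by $m_t$ in Eq. (25) can only lower the eigenvalues. Apart from the Goldstone boson, the three neutral squared masses are thus at least

$$
2m_t^2(1-\varepsilon),\qquad2m_t^2(1+\varepsilon),\qquad4m_t^2,\qquad\text{with}\quad\varepsilon=\frac{|2\cos\delta-1|}{2-\cos\delta}. \tag{27}
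$$

For the observed phase $\delta\approx66^\circ$ one has $\varepsilon\approx0.12$. All neutral bosons are then heavier than $1.3\,m_t$, and $m_{H^\pm}\approx1.37\,m_t$.

The kinetic term also fixes the electroweak scale, $v^2=3\kappa Lm_t^2$. For $N=3$, $v=246$ GeV and $m_t=173$ GeV this gives $L\approx18$ and $\Lambda\sim10^6$ GeV. For $M=10$ TeV one then has $L'\approx10$ and $m_*\approx235$ GeV, and the deviation from CKM unitarity is below $10^{-3}$. The neglected non-logarithmic terms are of relative order $1/L'$.

## 8 Summary and Conclusions

We have shown that, at leading order in $1/N$, a CP-invariant four-quark interaction can generate any positive quark masses and any CP-violating CKM matrix in its true ground state. The proof holds at every finite cutoff. It rests on the identity (8), which writes the potential as a constant plus two nonnegative terms when the right-handed rotations are real.

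For a family of three-doublet models we determined the ground state for all values of the couplings. CP is broken exactly when the condensates form a nondegenerate triangle, and the quark mass determinant is always real. In the explicit solution the CKM phase is an angle of this triangle, and the only FCNC connects top and charm. The CP-violating ground state persists under arbitrary small real changes of the 171 couplings. Two vector-like quarks remove the light Higgs bosons within the same approximation in which they were found.

The model is not yet realistic. The spectrum (27) contains no state at 125 GeV, a difficulty shared with minimal top condensation. The couplings must be fine-tuned for $\Lambda\gg v$, and the texture (16) is imposed rather than derived from a symmetry. We have not calculated the gauge or $1/N$ corrections, so the vanishing of $\bar\theta$ at leading order is not by itself a solution of the strong CP problem. Loop-induced flavor processes, electric dipole moments and the domain walls between the two vacua remain to be studied.
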